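# A short proof of duality for arithmetic Dijkgraaf-Witten theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eichler proved that dual pairs of a finite group and a $\mathbb Z/n$-valued 3-cocycle have isomorphic arithmetic Dijkgraaf-Witten theories when $n$ is invertible on the base. We give a short proof of this theorem in full generality. A gauge field for either group trivializes the line bundle of the other. In the resulting bases the duality map is a finite Fourier transform, and the identity between the path integrals is Poisson summation.

## Contents

1. Introduction
2. Group cohomology
   - 2.1. Field theory
   - 2.2. Duality
3. Arithmetic Dijkgraaf-Witten theory

## 1. Introduction

Fix an integer $n>1$. Take a totally imaginary number field $F$, a trivialization $\zeta:\mathbb Z/n\xrightarrow{\sim}\mu_n$ over $F$, and a finite set $S$ of finite places that includes those above $n$. In arithmetic topology,

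$$X=\operatorname{spec}\mathcal O_F\setminus S\qquad\text{and}\qquad Y=\bigsqcup_{v\in S}\operatorname{spec}F_v$$

play the roles of an oriented 3-manifold and its boundary. Given a finite group $G$ and $\omega\in Z^3(G,\mathbb Z/n)$, arithmetic Dijkgraaf-Witten theory produces a vector space $\mathcal Z^\omega(Y)$ and a vector $\mathcal Z^\omega(X)$ in it. The theory goes back to Kim [1] and was developed by Hirano, Kim and Morishita [2].

In topology, different pairs $(G,\omega)$ can have equivalent theories. Naidu [3] determined when this happens, and Uribe [4] described such pairs by explicit cocycles. With coefficients in $\mathbb Z/n$, these *duality data* consist of:

- a finite group $K$ and a finite $n$-torsion $K$-module $A$, with dual $\hat A=\hom(A,\mathbb Z/n)$
- normalized cocycles $\gamma\in Z^2(K,A)$ and $\hat\gamma\in Z^2(K,\hat A)$
- a normalized cochain $e\in C^3(K,\mathbb Z/n)$ with $de=\gamma\cup\hat\gamma$

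Let $G$ be $A\times K$ with the product $(m,l)(m',l')=(m+l.m'+\gamma(l,l'),ll')$, and call its coordinates $a$ and $k$. Build $\hat G$, $\hat a$, $\hat k$ from $\hat A$ and $\hat\gamma$ in the same way. The two dual cocycles are

$$\omega=k^*e+a\cup k^*\hat\gamma\in Z^3(G,\mathbb Z/n),\qquad \hat\omega=\hat k^*e+\hat k^*\gamma\cup\hat a\in Z^3(\hat G,\mathbb Z/n).$$

We reprove the main result of [5].

**Theorem** (Eichler). Let $Y=\bigsqcup_{v=1}^r\operatorname{spec}L_v$, where the $L_v$ are non-archimedean local fields of characteristic zero. Give each component a base point and a trivialization $\zeta_v$ of $\mu_n$. The duality data determine an isomorphism

$$\Theta:\mathcal Z^\omega(Y)\xrightarrow{\sim}\mathcal Z^{\hat\omega}(Y)$$

with the following property. For every $(F,\zeta,S)$ as above, every isomorphism $\bigsqcup_{v\in S}\operatorname{spec}F_v\simeq Y$ respecting the trivializations, and every choice of a base point of $X$ and of paths to the base points of $Y$,

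$$\Theta(\mathcal Z^\omega(X))=\mathcal Z^{\hat\omega}(X).$$

The proof in [5, section 3.2] picks an arbitrary generator in each fiber of the two line bundles. It expands the composite of $\Theta$ with a candidate inverse, and then both path integrals, as iterated exponential sums over fibers of groupoids. Finally it compares the phases that remain.

The point of the present proof is a choice of generators for which these phases do not arise. Fix a homomorphism to $K$. A lift to $\hat G$ trivializes the line bundle over all lifts to $G$, and conversely. In these bases $\Theta$ is a multiple of the character table of a finite abelian group, so it is invertible. If the two lifts are defined on $X$, then every term of either path integral is a basis vector with coefficient 1, and one use of character orthogonality compares them. A homomorphism that fails to lift to one of the groups contributes zero on both sides.

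The map $\Theta$, the axiomatic setting, the decomposition over homomorphisms to $K$, and the detection of lifting obstructions by duality pairings all come from [5]. What we need of them is proved below, and no result of [5] is assumed. The arithmetic input is unchanged: local and global duality and Tate's Euler characteristic formula. For abelian gauge theories on manifolds, the description of duality as a Fourier transform is well known; see Freed and Teleman [6] and Liu [7]. Poisson summation on first Galois cohomology groups is used, for instance, by Alberts and O'Dorney [8].

## 2. Group cohomology

Homomorphisms and cochains are continuous, and cochains are inhomogeneous and normalized. The cup product is

$$(c\cup c')(y_1,\dots,y_{i+j})=c(y_1,\dots,y_i)\otimes(y_1\cdots y_i).c'(y_{i+1},\dots,y_{i+j}).$$

The letter $M$ denotes a finite $n$-torsion module, and $\hat M=\hom(M,\mathbb Z/n)$. Cup products between $M$ and $\hat M$, in either order, are composed with evaluation.

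Let $\pi=(\pi_1,\dots,\pi_r)$ be a tuple of profinite groups with $r\ge1$. A homomorphism or cochain on $\pi$ is a tuple of such, one on each $\pi_v$. In particular $C^0(\pi,M)=M^r$. Let $\Delta$ be a profinite group with homomorphisms $\pi_v\to\Delta$, and put

$$\chi(\Delta,M)=\frac{\#H^0(\Delta,M)\cdot\#H^2(\Delta,M)}{\#H^1(\Delta,M)}$$

when these groups are finite.

**Definition 2.1.** The relative cochain complex is

$$C^i(\Delta,\pi;M)=C^i(\Delta,M)\oplus C^{i-1}(\pi,M),\qquad d(\alpha,\beta)=(d\alpha,\ \alpha_{|\pi}-d\beta).$$

Its cup products with $\eta\in C^j(\Delta,\hat M)$ are

$$(\alpha,\beta)\cup\eta=(\alpha\cup\eta,\ \beta\cup\eta_{|\pi}),\qquad \eta\cup(\alpha,\beta)=(\eta\cup\alpha,\ (-1)^j\eta_{|\pi}\cup\beta).$$

**Definition 2.2.** The tuple $\pi$ satisfies *local duality* if, for each $v$:

- $\pi_v$ has finitely many homomorphisms to any finite group, and $H^3(\pi_v,\mathbb Z/n)=0$
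- an isomorphism $\operatorname{tr}_v:H^2(\pi_v,\mathbb Z/n)\to\frac1n\mathbb Z/\mathbb Z$ is given
- for all $i$ and $M$, the cup product of $H^i(\pi_v,M)$ and $H^{2-i}(\pi_v,\hat M)$ is a perfect pairing of finite groups

In that case, $\Delta$ satisfies *global duality* if:

- $\Delta$ has finitely many homomorphisms to any finite group, and $H^3(\Delta,\mathbb Z/n)=0$
- there is an isomorphism $H^3(\Delta,\pi;\mathbb Z/n)\to\frac1n\mathbb Z/\mathbb Z$ sending $(0,\beta)$ to $\sum_v\operatorname{tr}_v\beta_v$
- for all $i$ and $M$, the cup product of $H^i(\Delta,M)$ and $H^{3-i}(\Delta,\pi;\hat M)$, in either order, is a perfect pairing of finite groups

For the rest of section 2 we assume local duality, and we assume global duality wherever $\Delta$ occurs. Let $\psi$ be the character of $Z^2(\pi,\mathbb Z/n)$ given by

$$\psi(\beta)=\exp\Bigl(2\pi i\sum_v\operatorname{tr}_v\beta_v\Bigr).$$

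**Lemma 2.3.**

1. A relative 3-cocycle $(dl,\beta)$ with values in $\mathbb Z/n$ is a coboundary if and only if $\psi(l_{|\pi}-\beta)=1$. In particular, $\psi(l_{|\pi})=1$ for $l\in Z^2(\Delta,\mathbb Z/n)$.
2. A cocycle $\mu\in Z^1(\pi,\hat M)$ satisfies $\psi(\lambda_{|\pi}\cup\mu)=1$ for all $\lambda\in Z^1(\Delta,M)$ if and only if $\mu=\nu_{|\pi}-d\hat m$ for some $\nu\in Z^1(\Delta,\hat M)$ and $\hat m\in\hat M^r$.
3. $\#Z^1(\Delta,\pi;\hat M)=\chi(\Delta,M)\cdot\#Z^1(\Delta,M)$.

*Proof.* For (1), subtract $d(l,0)=(dl,l_{|\pi})$.

For (2), note that $\lambda\cup(0,\mu)=(0,-\lambda_{|\pi}\cup\mu)$. By global duality, both conditions say that $(0,\mu)$ is a coboundary.

For (3), the differential is injective on $C^0(\Delta,\pi;\hat M)=\hat M$ because $r\geq1$. So the left side is $\#M\cdot\#H^1(\Delta,\pi;\hat M)=\#M\cdot\#H^2(\Delta,M)$, while $\#Z^1(\Delta,M)=\#M\cdot\#H^1(\Delta,M)/\#H^0(\Delta,M)$. $\square$

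### 2.1. Field theory

In this subsection $G$ is any finite group and $\omega\in Z^3(G,\mathbb Z/n)$. For $g\in G$, write $\operatorname{ad}_g(y)=gyg^{-1}$. For $c\in C^{i+1}(G,\mathbb Z/n)$, put

$$(h_gc)(y_1,\dots,y_i)=\sum_{j=0}^i(-1)^jc(y_1,\dots,y_j,g^{-1},\operatorname{ad}_gy_{j+1},\dots,\operatorname{ad}_gy_i).$$

This is the standard homotopy for conjugation; see [2, section 1.2] or [9, appendices A and B]. It satisfies

$$\operatorname{ad}_g^*c-c=dh_gc+h_gdc,\tag{2.1}$$

and $h_{g'g}c-h_gc-\operatorname{ad}_g^*h_{g'}c$ is a coboundary when $c$ is a cocycle. These two facts make the following action well defined.

**Definition 2.4.** For $\rho:\pi\to G$, let $\mathcal L(\rho)$ be the complex line spanned by symbols $[\rho,c]$, where $c\in C^2(\pi,\mathbb Z/n)$ and $dc=\rho^*\omega$, subject to

$$[\rho,c+\beta]=\psi(\beta)[\rho,c]\qquad\text{for }\beta\in Z^2(\pi,\mathbb Z/n).$$

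The group $G^r$ acts on $V=\bigoplus_\rho\mathcal L(\rho)$ by

$$g[\rho,c]=[g.\rho,\ c+\rho^*h_g\omega],\qquad g.\rho=\operatorname{ad}_g\circ\rho.$$

The space of states is $\mathcal Z^\omega(\pi)=V^{G^r}$.

**Definition 2.5.** For $\tau:\Delta\to G$, choose $z\in C^2(\Delta,\mathbb Z/n)$ with $dz=\tau^*\omega$ and put $[\tau]=[\tau_{|\pi},z_{|\pi}]$. By lemma 2.3(1), this vector does not depend on $z$. The path integral is

$$\mathcal Z^\omega(\Delta)=\frac1{\#G}\sum_{g\in G^r}\ \sum_{\tau:\Delta\to G}g[\tau].$$

These are [5, definitions 3.12 and 3.14] written without groupoids. A section $s$ there is the invariant vector $\sum_\rho s(\rho)$ here. The path integral there sums $g[\tau]$ over isomorphism classes of pairs $(\tau,g)$. These classes are the orbits of the free action $(\tau,g)\mapsto(y.\tau,gy^{-1})$ of $y\in G$, which accounts for the factor $1/\#G$.

### 2.2. Duality

Return to the duality data of the introduction. A hat marks the objects attached to $(\hat G,\hat\omega)$. The group laws say that $da=-k^*\gamma$ and $d\hat a=-\hat k^*\hat\gamma$. Hence on $H=G\times_K\hat G$,

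$$d(a\cup\hat a)=\omega-\hat\omega.\tag{2.2}$$

If $\rho:\pi\to G$ and $\hat\rho:\pi\to\hat G$ lift the same homomorphism to $K$, then (2.2) gives an isomorphism of lines

$$t_{\rho,\hat\rho}:\mathcal L(\rho)\to\hat{\mathcal L}(\hat\rho),\qquad[\rho,c]\mapsto[\hat\rho,\ c-\rho^*a\cup\hat\rho^*\hat a].$$

Define $T:V\to\hat V$ on $\mathcal L(\rho)$ as $\sum_{\hat\rho}t_{\rho,\hat\rho}$, where $\hat\rho$ runs over the lifts of $k\circ\rho$.

**Theorem 2.6.** The map $T$ restricts to an isomorphism $\mathcal Z^\omega(\pi)\to\mathcal Z^{\hat\omega}(\pi)$. If $\chi(\Delta,\sigma^*A)$ has the same value $\chi$ for all $\sigma:\Delta\to K$, then

$$\chi\cdot T\mathcal Z^\omega(\Delta)=(\#A)^r\,\mathcal Z^{\hat\omega}(\Delta).$$

The two claims are proved in lemmas 2.10 and 2.11.

Once a homomorphism $\kappa:\pi\to K$ is fixed, we pull back $A,\hat A,\gamma,\hat\gamma$ along it without changing notation. The lifts of $\kappa$ to $G$ are the maps $\rho=(x,\kappa)$ with $dx=-\gamma$. So a lift exists exactly when $\gamma$ is a coboundary on $\pi$. All lifts are then of the form

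$$\rho+\lambda=(x+\lambda,\kappa),\qquad\lambda\in Z^1(\pi,A).$$

Conjugation by $m\in A^r\subseteq G^r$ sends $\rho$ to $\rho-dm$. Lifts to $\hat G$, and lifts of a homomorphism $\sigma:\Delta\to K$, are described in the same way. Put

$$V_\kappa=\bigoplus_{k\circ\rho=\kappa}\mathcal L(\rho),\qquad W_\sigma=\sum_{k\circ\tau=\sigma}[\tau],\qquad N=\sum_{m\in A^r}m\in\operatorname{End}(V),$$

and define $\hat V_\kappa$, $\hat W_\sigma$, $\hat N$ likewise.

**Lemma 2.7.**

1. For $(g,\hat g)\in H^r$, we have $t_{g.\rho,\hat g.\hat\rho}\circ g=\hat g\circ t_{\rho,\hat\rho}$. Hence $Tg=\hat gT$.
2. If $\tau:\Delta\to G$ and $\hat\tau:\Delta\to\hat G$ lift the same $\sigma$, then $t_{\tau_{|\pi},\hat\tau_{|\pi}}[\tau]=[\hat\tau]$.

*Proof.* Apply (2.1) to $b=a\cup\hat a$ on $H$. By (2.2),

$$h_g\omega-\operatorname{ad}_{(g,\hat g)}^*b\equiv -b+h_{\hat g}\hat\omega$$

modulo coboundaries. After pullback along $(\rho,\hat\rho)$, the two sides are the cochains that the two composites in (1) add to $c$. Summing over $\hat\rho$ gives $Tg=\hat gT$.

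For (2), if $dz=\tau^*\omega$, then $d(z-\tau^*a\cup\hat\tau^*\hat a)=\hat\tau^*\hat\omega$ by (2.2). $\square$

The next lemma provides the bases on which the proof rests.

**Lemma 2.8.** Let $\rho$ and $\hat\rho$ be lifts of $\kappa$. Choose $0\ne u\in\mathcal L(\rho)$ and put $\hat u=t_{\rho,\hat\rho}u$. The vectors

$$u_\lambda=t_{\rho+\lambda,\hat\rho}^{-1}\,\hat u\quad(\lambda\in Z^1(\pi,A)),\qquad\hat u_\mu=t_{\rho,\hat\rho+\mu}\,u\quad(\mu\in Z^1(\pi,\hat A))$$

form bases of $V_\kappa$ and $\hat V_\kappa$. For $m\in A^r$ and $\hat m\in\hat A^r$,

$$mu_\lambda=u_{\lambda-dm},\qquad\hat m\hat u_\mu=\hat u_{\mu-d\hat m},\qquad Tu_\lambda=\sum_\mu\psi(\lambda\cup\mu)^{-1}\hat u_\mu.$$

*Proof.* We have chosen one nonzero vector in each line, so these are bases. The first two formulas are lemma 2.7(1) for $(g,\hat g)=(m,1)$ and $(g,\hat g)=(1,\hat m)$.

For the third, rescale so that $u=[\rho,c]$, and write $x=\rho^*a$ and $y=\hat\rho^*\hat a$. Then

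$$u_\lambda=[\rho+\lambda,\ c+\lambda\cup y],\qquad\hat u_\mu=[\hat\rho+\mu,\ c-x\cup(y+\mu)].$$

The map $t_{\rho+\lambda,\hat\rho+\mu}$ subtracts $(x+\lambda)\cup(y+\mu)$, so it sends $u_\lambda$ to

$$[\hat\rho+\mu,\ c-x\cup(y+\mu)-\lambda\cup\mu]=\psi(\lambda\cup\mu)^{-1}\hat u_\mu.\qquad\square$$

Homomorphisms that lift to only one of the two groups are handled as follows.

**Lemma 2.9.**

1. If $\kappa:\pi\to K$ has no lift to $\hat G$, then $V_\kappa^{A^r}=0$.
2. If $\sigma:\Delta\to K$ has no lift to $\hat G$, then $NW_\sigma=0$.

Both statements also hold with the roles of $G$ and $\hat G$ exchanged.

*Proof.* Elements of $A$ and $\hat A$ map to $1\in K$, and $e,\gamma,\hat\gamma$ are normalized. So only the term $j=0$ survives in $h_m\omega$, and only the term $j=2$ survives in $h_{\hat m}\hat\omega$. This gives

$$m[\rho,c]=[\rho-dm,\ c-m\cup\hat\gamma],\qquad\hat m[\hat\rho,c]=[\hat\rho-d\hat m,\ c-\gamma\cup\hat m].\tag{2.3}$$

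In (1), the class of $\hat\gamma$ in $H^2(\pi,\hat A)$ is nonzero. Local duality gives $m\in A^r$ with $dm=0$ and $\psi(m\cup\hat\gamma)\neq1$. By (2.3), $m$ acts on $V_\kappa$ as a scalar different from 1.

In (2), the class of $\hat\gamma$ in $H^2(\Delta,\hat A)$ is nonzero. Global duality gives $(\lambda,m)\in Z^1(\Delta,\pi;A)$ such that $(\lambda,m)\cup\hat\gamma$ is not a coboundary. Choose $l$ with $dl=\lambda\cup\hat\gamma$. Then $\varepsilon=\psi(l_{|\pi}-m\cup\hat\gamma)\ne1$ by lemma 2.3(1). If $\tau$ lifts $\sigma$ and $dz=\tau^*\omega$, then $d(z+l)=(\tau+\lambda)^*\omega$. Since $\lambda_{|\pi}=dm$, formula (2.3) gives

$$m[\tau+\lambda]=[\tau_{|\pi},\ z_{|\pi}+l_{|\pi}-m\cup\hat\gamma]=\varepsilon[\tau].$$

Thus $mW_\sigma=\varepsilon W_\sigma$, and $Nm=N$ forces $NW_\sigma=0$.

For the exchanged statements, use the second formula in (2.3). Replace $m\cup\hat\gamma$ by $\gamma\cup\hat m$, and $(\lambda,m)\cup\hat\gamma$ by $\gamma\cup(\nu,\hat m)=(\gamma\cup\nu,\gamma\cup\hat m)$ with $(\nu,\hat m)\in Z^1(\Delta,\pi;\hat A)$. No sign changes. $\square$

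**Lemma 2.10.** The map $T$ restricts to an isomorphism $\mathcal Z^\omega(\pi)\to\mathcal Z^{\hat\omega}(\pi)$.

*Proof.* By lemma 2.7(1), $T$ induces a $K^r$-equivariant map $V^{A^r}\to\hat V^{\hat A^r}$. The spaces of states are the $K^r$-invariants of its source and target. So it suffices to show that $T:V_\kappa^{A^r}\to\hat V_\kappa^{\hat A^r}$ is bijective for every $\kappa$.

If $\kappa$ fails to lift to one of the groups, both spaces are zero by lemma 2.9(1). Otherwise, by lemma 2.8, they have the bases

$$U_\xi=\sum_{\lambda\in\xi}u_\lambda\quad(\xi\in H^1(\pi,A)),\qquad\hat U_\eta=\sum_{\mu\in\eta}\hat u_\mu\quad(\eta\in H^1(\pi,\hat A)),$$

and

$$TU_\xi=\#B^1(\pi,A)\sum_\eta\psi(\xi\cup\eta)^{-1}\hat U_\eta.$$

By local duality, this matrix is a nonzero multiple of the character table of $H^1(\pi,A)$. Hence it is invertible. $\square$

**Lemma 2.11.** For every $\sigma:\Delta\to K$,

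$$\chi(\Delta,\sigma^*A)\cdot TW_\sigma=\hat N\hat W_\sigma.\tag{2.4}$$

Consequently the second claim of theorem 2.6 holds.

*Proof.* If $\sigma$ fails to lift to one of the groups, then one side of (2.4) is an empty sum. The other vanishes by lemma 2.9(2) and the identity $TN=(\#A)^rT$.

Otherwise choose lifts $\tau$ and $\hat\tau$, and apply lemma 2.8 to their restrictions with $u=[\tau]$. By lemma 2.7(2), we have $\hat u=[\hat\tau]$ and

$$[\tau+\lambda]=u_{\lambda_{|\pi}},\qquad[\hat\tau+\nu]=\hat u_{\nu_{|\pi}}$$

for all $\lambda\in Z^1(\Delta,A)$ and $\nu\in Z^1(\Delta,\hat A)$. Let $\Lambda$ be the image of

$$Z^1(\Delta,\hat A)\times\hat A^r\to Z^1(\pi,\hat A),\qquad(\nu,\hat m)\mapsto\nu_{|\pi}-d\hat m.$$

The kernel of this homomorphism is $Z^1(\Delta,\pi;\hat A)$, so

$$\hat N\hat W_\sigma=\sum_{\nu,\hat m}\hat u_{\nu_{|\pi}-d\hat m}=\#Z^1(\Delta,\pi;\hat A)\sum_{\mu\in\Lambda}\hat u_\mu.$$

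By character orthogonality and lemma 2.3(2),

$$TW_\sigma=\sum_\mu\sum_\lambda\psi(\lambda_{|\pi}\cup\mu)^{-1}\hat u_\mu=\#Z^1(\Delta,A)\sum_{\mu\in\Lambda}\hat u_\mu.$$

Now lemma 2.3(3) gives (2.4).

Finally, sum (2.4) over $\sigma$ and apply $\frac1{\#G}\sum_{\hat g\in\hat G^r}\hat g$. Since $\#A=\#\hat A$, lemma 2.7(1) shows that $\sum_{\hat g}\hat gT=T\sum_{g\in G^r}g$. So the left side becomes $\chi\cdot T\mathcal Z^\omega(\Delta)$. Since $\sum_{\hat g}\hat g\hat N=(\#A)^r\sum_{\hat g}\hat g$, the right side becomes $(\#A)^r\mathcal Z^{\hat\omega}(\Delta)$. $\square$

## 3. Arithmetic Dijkgraaf-Witten theory

Let $Y$ and $X$ be as in the theorem of the introduction. Put $\pi_v=\pi_1(\operatorname{spec}L_v)$ and $\Delta=\pi_1X$. The latter is the Galois group of the maximal extension of $F$ unramified outside $S$, and the chosen paths give homomorphisms $\pi_v\to\Delta$. We use the following classical results.

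- **Local duality.** The field $L_v$ has finitely many extensions of each degree, and $\pi_v$ has cohomological dimension 2. The invariant map identifies $H^2(\pi_v,\mu_n)$ with $\frac1n\mathbb Z/\mathbb Z$. The cup product of $H^i(\pi_v,M)$ and $H^{2-i}(\pi_v,\hom(M,\mu_n))$ is a perfect pairing of finite groups [10, 7.1.8 and 7.2.6].
- **Poitou-Tate duality.** The group $\Delta$ has finitely many homomorphisms to any finite group, by Hermite-Minkowski, and $H^3(\Delta,\mathbb Z/n)=0$ [10, 8.3.18]. The sum of the local invariants identifies $H^3(\Delta,\pi;\mu_n)$ with $\frac1n\mathbb Z/\mathbb Z$. The cup product of $H^i(\Delta,M)$ and $H^{3-i}(\Delta,\pi;\hom(M,\mu_n))$, in either order, is a perfect pairing of finite groups. See [11, sections 5.3 and 5.4] or [12, section 4], applied to each primary part of $M$. This is Artin-Verdier duality for $X$ in terms of group cochains. It is unaffected by normalizing cochains or by the sign convention for $\beta$ in definition 2.1.
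- **Tate's Euler characteristic formula.** Since $F$ is totally imaginary and $n$ is invertible on $X$, we have $\chi(\Delta,M)=(\#M)^{-[F:\mathbb Q]/2}$ [10, 8.7.4].

Identify $\mu_n$ with $\mathbb Z/n$ through the compatible trivializations $\zeta_v$ and $\zeta$. The first two items then say that $\pi$ and $\Delta$ satisfy definition 2.2.

**Definition 3.1.** Put $\mathcal Z^\omega(Y)=\mathcal Z^\omega(\pi)$ and $\mathcal Z^\omega(X)=\mathcal Z^\omega(\Delta)$. The duality map on $\mathcal Z^\omega(Y)$ is

$$\Theta=\frac{1}{(\#A)^r\sqrt q}\,T,\qquad\text{where }q=\prod_v\#\bigl(\mathcal O_{L_v}/(\#A)\bigr).$$

*Proof of the theorem.* The map $\Theta$ depends only on $Y$ and the duality data, and it is an isomorphism by theorem 2.6. Suppose $Y$ is the boundary of $X$. Every prime dividing $\#A$ divides $n$, so all places above it lie in $S$. Therefore

$$q=\#\bigl(\mathcal O_F/(\#A)\bigr)=(\#A)^{[F:\mathbb Q]}.$$

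By Tate's formula, $\chi(\Delta,\sigma^*A)=q^{-1/2}$ for every $\sigma$. Theorem 2.6 now gives $\Theta(\mathcal Z^\omega(X))=\mathcal Z^{\hat\omega}(X)$. $\square$

**Remark 3.2.** This $\Theta$ is the map of [5, theorem 4.9]. By the orbit-stabilizer formula, the sum there over classes of lifts, with weights $1/\#\operatorname{aut}(\rho)$, equals $(\#A)^{-r}T$. The normalizing factor there is $\prod_v\chi(\pi_v,A)^{1/2}$, which equals $q^{-1/2}$ by the local Euler characteristic formula [10, 7.3.1].

**Remark 3.3.** The same two cases give the companion result [5, theorem 4.5] for $X=\operatorname{spec}\mathcal O_F$, by what is essentially Eichler's own argument. There

$$\mathcal Z^\omega(X)=\frac1{\#G}\sum_{\tau:\pi_1X\to G}\psi_X(\tau^*\omega),$$

where $\psi_X$ is the character of $H^3(\pi_1X,\mathbb Z/n)$ given by the invariant map. The hypotheses say that, for each $\sigma:\pi_1X\to K$, the groups $Z^1(\pi_1X,A)$ and $Z^1(\pi_1X,\hat A)$ have the same order, and each of the classes of $\gamma$ and $\hat\gamma$ is zero or pairs nontrivially under $\psi_X$ with a class of degree 1.

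If $\sigma$ lifts to both groups, it has equally many lifts to each, and all the values $\psi_X(\tau^*\omega)$ and $\psi_X(\hat\tau^*\hat\omega)$ agree by (2.2). If it lifts to only one, translating the lifts by a suitable 1-cocycle multiplies their total contribution by a scalar different from 1, so that contribution is zero. Hence $\mathcal Z^\omega(X)=\mathcal Z^{\hat\omega}(X)$.

## References

[1] M. Kim, *Arithmetic Chern-Simons theory I*, arXiv:1510.05818.

[2] H. Hirano, J. Kim and M. Morishita, *On arithmetic Dijkgraaf-Witten theory*, Commun. Number Theory Phys. 17 (2023), 1–61; arXiv:2106.02308.

[3] D. Naidu, *Categorical Morita equivalence for group-theoretical categories*, Comm. Algebra 35 (2007); arXiv:math/0605530.

[4] B. Uribe, *On the classification of pointed fusion categories up to weak Morita equivalence*, Pacific J. Math. 290 (2017); arXiv:1511.05522.

[5] J. N. Eichler, *Duality for arithmetic Dijkgraaf-Witten theory*, arXiv:2508.19214.

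[6] D. S. Freed and C. Teleman, *Topological dualities in the Ising model*, Geom. Topol. 26 (2022); arXiv:1806.00008.

[7] Y. L. Liu, *Abelian duality in topological field theory*, arXiv:2112.02199.

[8] B. Alberts and E. O'Dorney, *Harmonic analysis and statistics of the first Galois cohomology group*, Res. Math. Sci. 8 (2021).

[9] H.-J. Chung, D. Kim, M. Kim, J. Park and H. Yoo, *Arithmetic Chern-Simons theory II*, arXiv:1609.03012.

[10] J. Neukirch, A. Schmidt and K. Wingberg, *Cohomology of number fields*, 2nd ed., Springer, 2008.

[11] J. Nekovář, *Selmer complexes*, Astérisque 310 (2006).

[12] M. F. Lim, *Poitou-Tate duality over extensions of global fields*, J. Number Theory 132 (2012); arXiv:1104.1484.
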